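# Convergence of the null mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flow $\partial_tX=-(H-G(X,\nu))\nu$ in a Riemannian manifold of dimension $3\le n+1\le 7$, where $G$ is an arbitrary smooth function and $H>G$ initially. It includes the null mean curvature flow, proposed by Tod in 1991 for locating marginally outer trapped surfaces (MOTS). We prove that the weak solution either vanishes in finite time, or is smooth for all large times and converges smoothly to a closed stable solution of $H=G$. The limit is embedded, except that two sheets may touch from the inside. This allows us to settle the conjecture of Bourni and Moore that the limit is the outermost MOTS. The conjecture holds for an open and dense set of data, with exponential convergence, but it fails for some asymptotically flat vacuum data.

## 1. Introduction

Let $(N^{n+1},g)$ be a Riemannian manifold and $G$ a smooth function on its unit sphere bundle $SN$. The subject of this paper is the curvature equation
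$$\theta:=H-G(X,\nu)=0\tag{1.1}$$
and the long-time behavior of its flow
$$\partial_tX=-\theta\,\nu,\tag{1.2}$$
where $\nu$ is the outer unit normal and $H=\operatorname{div}\nu$ is the mean curvature.

The main example comes from general relativity. If $(N,g,K)$ is an initial data set and
$$G(X,\nu)=K(\nu,\nu)-\operatorname{tr}K,\tag{1.3}$$
then $\theta$ is the outer null expansion, solutions of (1.1) are MOTS, and (1.2) is the null mean curvature flow. We start the flow from $\partial\Omega$ under the following assumption, which is in force throughout.

**Assumption 1.1.** $\Omega\subset N$ is a connected open set with compact closure and smooth nonempty boundary, and $\theta>0$ on $\partial\Omega$.

By a *domain* we mean a smooth compact submanifold with boundary of codimension zero, possibly disconnected. Let $\mathcal T$ be the union of all domains $E\subset\Omega$ with $\theta\le0$ on $\partial E$. For (1.3), Andersson–Metzger [2] ($n=2$) and Eichmair [8, 9] ($n\le6$) proved that $\mathcal T$ is either empty or a domain bounded by a MOTS. This boundary is the *outermost MOTS*.

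Tod [21] proposed to find it by the flow (1.2). For $G=0$ this was justified by White [23], whose regularity theory for mean convex flows gives smooth convergence to a stable minimal hypersurface when $n\le6$. For general $K$, Bourni–Moore [4] constructed a weak solution under the additional assumption that $\partial\Omega$ is mean convex. They showed that it converges, in the sense of sets of finite perimeter, to a measure-theoretic "generalized MOTS". They left the regularity of the limit open and conjectured that it is the outermost MOTS [4, Section 1]. Smooth convergence to a MOTS was later obtained by Roesch–Scheuer [17] for a different flow, which moves inside a null hypersurface. See [15] for a recent account of both flows.

Bourni and Moore suggested extending White's bound $n-1$ for the dimension of the singular set. That bound does not hold for (1.2) in general. On flat $\mathbb T^n\times\mathbb R$ with $K=g/n$, the two faces of a slab move with unit speed and collide along a whole hypersurface. Our argument needs no information on finite-time singularities.

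In Section 3 we show that (1.2) has a unique weak solution, which is the solution of [4] in their setting. It is given by a continuous arrival time $u:\overline\Omega\to[0,\infty]$, and we write
$$M_t=\{u=t\},\qquad \Omega_\infty=\{u=\infty\}.$$
The first result requires no condition on $G$ and no mean convexity.

**Theorem 1.2.** *Let $2\le n\le6$. If $\Omega_\infty=\emptyset$, then $M_t=\emptyset$ for large $t$. Otherwise the following hold.*

*(1) $\partial\Omega_\infty$ is the image of a smooth immersion $X_\infty:\Sigma\to\Omega$ of a closed $n$-manifold. It is a stable solution of (1.1) for a unit normal $\nu$ pointing out of $\Omega_\infty$. Every point has at most two preimages. Near a double point, $\Omega_\infty$ is the closed region between two ordered, tangent sheets.*

*(2) For all large $t$, $M_t$ is a smooth embedded solution of (1.2) of the form*
$$M_t=\{\exp_{X_\infty(p)}(h(p,t)\nu(p)):p\in\Sigma\},\qquad h>0,$$
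*and $h(\cdot,t)\to0$ in $C^\infty(\Sigma)$ as $t\to\infty$. The convergence is exponential if $X_\infty$ is strictly stable.*

The next theorem compares the limit with $\mathcal T$.

**Theorem 1.3.** *Let $2\le n\le 6$.*

*(1) $\mathcal T\subset\Omega_\infty$, with equality if and only if there is no double point.*

*(2) If $G(x,\nu)+G(x,-\nu)\ge0$ everywhere, then $\Omega_\infty$ is the disjoint union of $\mathcal T$ and a closed hypersurface, possibly empty, which is covered twice. If the inequality is strict, then $\Omega_\infty=\mathcal T$.*

*(3) Replace $G$ by $G+c$, where $c<\min_{\partial\Omega}\theta$ is a constant. For all but countably many $c$ there is no double point. For almost every $c$ the limit is empty or strictly stable.*

**Corollary 1.4.** *Fix $g$ and $\Omega$, with $2\le n\le6$. Among the tensors $K$ satisfying Assumption 1.1 there is a $C^\infty$-open and dense set with the following property. The null mean curvature flow vanishes in finite time if $\mathcal T=\emptyset$. Otherwise it converges to the outermost MOTS smoothly, exponentially and with multiplicity one.*

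The exceptional case does occur, so the conjecture is false as stated.

**Theorem 1.5.** *There is a complete, one-ended, asymptotically flat vacuum initial data set $(N^3,g,K)$ in which the flow from every large coordinate sphere converges to a marginally outer trapped sphere with exactly one double point. The set $\Omega_\infty\setminus\mathcal T$ has positive volume.*

**Remark.** (1) In Theorem 1.5, convergence to the outermost MOTS fails even in the weak sense of [4].

(2) For $n\ge7$ we prove only Theorem 3.2, which gives the weak solution and characterizes $\Omega_\infty$.

Our starting point is the method of Ding–Li [7] for $F(\kappa)=G(X,\nu)$ on star-shaped hypersurfaces; see also Gerhardt [11]. When no monotone functional is available, one starts the flow at a barrier and uses the preserved sign of the speed to obtain convergence. Here we carry this idea through singularities. The sign identifies $\Omega_\infty$ as the largest weak subsolution of (1.1), so that $\Omega_\infty$ can be approximated from outside by smooth stable solutions of $\theta=\delta$. The sign also gives a sharp area bound for $M_t$, from which smoothness at large times follows.

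The construction of the approximating solutions adapts the blow-up method for Jang's equation of Schoen–Yau [20], Andersson–Metzger [2] and Eichmair [8, 9]. The use of one-sided minimization goes back to [23, 9]. The final blow-up argument is White's [24].

Section 2 collects notation and tools, and Section 3 constructs the weak flow. The regularity of $\Omega_\infty$ is obtained in Section 4. Theorem 1.2 is proved in Section 5 and the remaining results in Section 6.

## 2. Preliminary

Changing $N$ away from $\overline\Omega$, we may assume that it is closed. Let $\rho=\operatorname{dist}(\cdot,\partial\Omega)$ on $\overline\Omega$. Fix $\rho_0,\theta_0>0$ such that $\rho$ is smooth on $\{\rho\le2\rho_0\}$ and its level sets there satisfy
$$\theta\ge4\theta_0\quad\text{for the normal }-\nabla\rho.\tag{2.1}$$

If $r=\operatorname{dist}(x,y)$ is small and $P$ is parallel transport along the minimizing geodesic $\gamma$ from $x$ to $y$, then for small $\xi$ and unit $e$,
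$$\operatorname{dist}(\exp_x\xi,\exp_yP\xi)\le r(1+C|\xi|^2),\qquad |G(x,e)-G(y,Pe)|\le Cr.\tag{2.2}$$
The first inequality follows by estimating the speed of $s\mapsto\exp_{\gamma(s)}(P_s\xi)$ with the Jacobi equation.

Let $\Sigma$ be a closed solution of (1.1) and $L$ the linearization of $\theta$ under normal variations. On each component, $L$ has a real principal eigenvalue $\lambda_1$ with an eigenfunction $\phi_1>0$; see [1]. We call $\Sigma$ *stable* if $\lambda_1\ge0$ on every component, and *strictly stable* if $\lambda_1>0$ on every component. The normal graph of $a\phi_1$ has
$$\theta=a\lambda_1\phi_1+O(a^2).\tag{2.3}$$

For a smooth function $\varphi$ with $\nabla\varphi\ne0$, put $e=\nabla\varphi/|\nabla\varphi|$ and
$$\mathcal F[\varphi]=\Delta\varphi-\nabla^2\varphi(e,e)-|\nabla\varphi|\,G(x,e).$$
Thus $\mathcal F[\varphi]=|\nabla\varphi|\,\theta$, with $\theta$ computed on the level set for the normal $e$. We set $\mathcal F_\pm=\mathcal F$ where $\nabla\varphi\neq0$. Where $\nabla\varphi=0$, we follow [10] and let $\mathcal F_-$ and $\mathcal F_+$ be the minimum and maximum of $\Delta\varphi-\nabla^2\varphi(e,e)$ over $|e|\le1$. As functions of $(x,\nabla\varphi,\nabla^2\varphi)$, $\mathcal F_-$ is lower and $\mathcal F_+$ is upper semicontinuous.

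The following definition is modeled on the $(m,h)$ sets of [25].

**Definition 2.1.** A compact set $Z\subset\Omega$ is *trapped* if $\mathcal F_-[\varphi](x)\le0$ whenever $\varphi$ is smooth near $x\in Z$ and $\varphi|_Z$ has a local maximum at $x$.

**Lemma 2.2.** *(1) A domain $E\subset\Omega$ with $\theta\le0$ on $\partial E$ is trapped.*

*(2) Every trapped set lies in $\{\rho>\rho_0\}$.*

*(3) If $G_j\to G$ uniformly and $Z_j$ is trapped for $G_j$, then every Hausdorff limit of the $Z_j$ is trapped for $G$.*

*Proof.* (1) The case of an interior maximum is clear. At a boundary maximum, $\nabla\varphi=\alpha\nu$ with $\alpha\ge0$, and
$$0\ge\Delta_{\partial E}\varphi=\Delta\varphi-\nabla^2\varphi(\nu,\nu)-\alpha H.\tag{2.4}$$
Hence $\mathcal F_-[\varphi]\le\alpha\theta\le0$.

(2) Take $\varphi=-\rho$ and use (2.1).

(3) By the proof of (2), the limit lies in $\Omega$. Make the maximum at $x$ strict by subtracting $\operatorname{dist}(x,\cdot)^4$. Then $\varphi|_{Z_j}$ has local maxima $x_j\to x$, and lower semicontinuity applies. ∎

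If $u$ is the arrival time of a smooth solution of (1.2) with $\theta>0$, then $|\nabla u|\theta=1$. Hence $v=e^{-u}$ satisfies
$$\mathcal F[v]=v\ \text{ in }\Omega,\qquad v=1\ \text{ on }\partial\Omega.\tag{2.5}$$
We read this equation in the viscosity sense [5, 10]. An upper semicontinuous $v$ is a subsolution if $v\le\mathcal F_+[\varphi]$ at local maxima of $v-\varphi$. A lower semicontinuous $v$ is a supersolution if $v\ge\mathcal F_-[\varphi]$ at local minima of $v-\varphi$.

**Lemma 2.3.** *Let $v_1,v_2$ be bounded on $\overline\Omega$, with $v_1$ a subsolution and $v_2$ a supersolution of $\mathcal F[v]=v$. If $v_1\le v_2$ on $\partial\Omega$, then $v_1\le v_2$.*

*Proof.* Suppose $m=\max(v_1-v_2)>0$. Let $(x,y)$ maximize $v_1(x)-v_2(y)-j\operatorname{dist}(x,y)^4$, and put $r=\operatorname{dist}(x,y)$. As $j\to\infty$ we have $jr^4\to0$, and $x,y\in\Omega$ for large $j$ [6, Lemma 3.1].

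In normal coordinates the penalty is $\psi(\xi,\eta)=j\operatorname{dist}(\exp_x\xi,\exp_yP\eta)^4$. At the origin, $D_\xi\psi=-D_\eta\psi=p$ with $|p|=4jr^3$. By [6, Theorem 3.2], for each $\kappa>0$ there are a limiting superjet $(p,B_1)$ of $v_1$ and a limiting subjet $(p,B_2)$ of $v_2$ with
$$\operatorname{diag}(B_1,-B_2)\le D^2\psi+\kappa(D^2\psi)^2.$$
If $r=0$, then $D^2\psi=0$ and $B_1\le0\le B_2$. This gives $v_1(x)\le0\le v_2(y)$, which is impossible.

If $r>0$, evaluate on vectors $(\xi,\xi)$, use (2.2), and take $\kappa$ small. We get $B_1\le B_2+Cjr^4I$, and therefore
$$m\le v_1(x)-v_2(y)\le\operatorname{tr}_{p^\perp}(B_1-B_2)+Cr|p|\le Cjr^4.$$
This is false for large $j$. ∎

We also need two known results. A set $U$ of locally finite perimeter is a *$\Lambda$-minimizer* if $\operatorname{Per}(U;O)\le\operatorname{Per}(U';O)+\Lambda|U\triangle U'|$ whenever $U\triangle U'\Subset O$ and $O$ is open and relatively compact.

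**Lemma 2.4** ([16, Part III], [8, Appendix A]). *In a Riemannian $m$-manifold, every sequence of $\Lambda$-minimizers subconverges in $L^1_{\rm loc}$ to a $\Lambda$-minimizer, and the boundaries converge locally in the Hausdorff sense. The limit boundary is a $C^{1,\alpha}$ hypersurface outside a closed set of Hausdorff dimension at most $m-8$. Near its regular points, the approximating boundaries are single graphs with uniform $C^{1,\alpha}$ bounds.*

**Lemma 2.5** ([19, 18, 3]). *For $2\le n\le6$, a complete, connected, two-sided, properly immersed stable minimal hypersurface of $\mathbb R^{n+1}$ whose area in $B_R$ is $O(R^n)$ is a hyperplane.*

## 3. The weak flow and its regularization

Extend $G$ to vectors of length at most one by $\hat G(x,\xi)=\beta(|\xi|)G(x,\xi/|\xi|)$. Here $0\le\beta\le1$ is a fixed smooth function that vanishes near $0$ and has $\beta(1)=1$. For a function $f$ put
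$$W=\sqrt{1+|\nabla f|^2},\qquad Y=-\nabla f/W,\qquad \mathcal Q[f]=\operatorname{div}Y-\hat G(x,Y).$$
The graph $\{z=f(x)\}\subset N\times\mathbb R$ has upward normal $(Y,1/W)$ and mean curvature $\operatorname{div}Y$. As in [4], we combine elliptic regularization with the capillarity term of [20]; see also [13].

**Lemma 3.1.** *Let $\tau>0$, $\mu\ge0$ and $0\le b\in C^\infty(\overline\Omega)$, with $b\le\theta_0$ on $\{\rho\le\rho_0\}$. Then*
$$\mathcal Q[f]=b+\frac\mu W-\tau f\ \text{ in }\Omega,\qquad f=0\ \text{ on }\partial\Omega\tag{3.1}$$
*has a solution $f\in C^\infty(\overline\Omega)$. It satisfies $0\le\tau f\le\max b+\mu$ and*
$$f\le-C_1(1+\mu)\log(1-\rho/\rho_0)\quad\text{on }\{\rho<\rho_0\},\tag{3.2}$$
*where $C_1$ is independent of $\tau,\mu,b$.*

*Proof.* The bounds for $\tau f$ follow from the maximum principle, since $\hat G(x,0)=0$.

Let $\bar f=-a\log(1-\rho/\rho_0)$. As a function of $\rho$, it has $\bar f'\ge a/\rho_0$ and $\bar f''=(\bar f')^2/a$. For this function,
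$$\operatorname{div}Y=-\frac{\bar f'}{W}\Delta\rho-\frac{\bar f''}{W^3}.$$
So (2.1) gives $\mathcal Q[\bar f]\ge4\theta_0-Ca^{-2}$, while $\mu/W\le\mu\rho_0/a$. For $a=C_1(1+\mu)$ with $C_1$ large, $\mathcal Q[\bar f]>b+\mu/W$. Hence $f-\bar f$ has no positive interior maximum. This proves (3.2) and bounds $|\nabla f|$ on $\partial\Omega$.

At an interior maximum of $|\nabla f|^2$ we have $\nabla^2f(\nabla f,\cdot)=0$. Differentiating (3.1) in the direction $\nabla f$ and commuting derivatives gives
$$\tau|\nabla f|^2\le\langle\nabla_x\hat G+\nabla b,\nabla f\rangle-\operatorname{Ric}(\nabla f,\nabla f)/W\le C|\nabla f|.$$
Thus $f$ is bounded in $C^1$, and hence in every $C^k$ [12, Chapters 6 and 13].

These bounds are uniform when $(b,\mu)$ is replaced by $(sb,s\mu)$, $0\le s\le1$. At $s=0$ the solution is $f=0$, and the linearized operator is invertible because $\tau>0$. The continuity method completes the proof. ∎

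For $0<\varepsilon\le1$ take $b=0$, $\mu=1/\varepsilon$ and $\tau=\varepsilon^2$. Put $u_\varepsilon=\varepsilon f$ and $v_\varepsilon=e^{-u_\varepsilon}$.

**Theorem 3.2.** *In every dimension, $v_\varepsilon$ converges uniformly to the unique continuous viscosity solution $v$ of (2.5). The set $\Omega_\infty=\{v=0\}$ is trapped and contains every trapped set.*

*Proof.* With $S=(\varepsilon^2v_\varepsilon^2+|\nabla v_\varepsilon|^2)^{1/2}$ we have $Y=\nabla v_\varepsilon/S$, and (3.1) becomes
$$(g^{ij}-Y^iY^j)\nabla^2_{ij}v_\varepsilon-S\hat G(x,Y)+\varepsilon u_\varepsilon S=(1+\varepsilon^2|Y|^2)v_\varepsilon.\tag{3.3}$$
Let $\overline v$ and $\underline v$ be the upper and lower relaxed limits of $v_\varepsilon$ [6, Section 6]. They take values in $[0,1]$, and both equal $1$ on $\partial\Omega$ by (3.2).

Suppose $\underline v-\varphi$ has a strict local minimum at $x$. Along a sequence there are local minima $x_\varepsilon\to x$ of $v_\varepsilon-\varphi$ with $v_\varepsilon(x_\varepsilon)\to\underline v(x)$. At these points $S\to|\nabla\varphi(x)|$. Also $Y$ subconverges to a vector of length at most one, equal to $\nabla\varphi/|\nabla\varphi|$ if $\nabla\varphi(x)\ne0$. Dropping the nonnegative term $\varepsilon u_\varepsilon S$ from (3.3), we obtain $\mathcal F_-[\varphi](x)\le\underline v(x)$.

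The same argument shows that $\overline v$ is a subsolution where $\overline v>0$, since there $\varepsilon u_\varepsilon(x_\varepsilon)\to0$. If $\overline v(x)=0$, a test function from above has a local minimum at $x$, so $\mathcal F_+[\varphi](x)\ge0$. Lemma 2.3 now gives $\overline v=\underline v$, uniform convergence and uniqueness.

Let $\varphi|_{\Omega_\infty}$ have a strict local maximum at $x$. As $k\to\infty$, the function $kv-\varphi$ has local minima $x_k\to x$ with $kv(x_k)\le\varphi(x_k)-\varphi(x)\to0$. By homogeneity, $\mathcal F_-[\varphi](x_k)\le kv(x_k)$. Hence $\Omega_\infty$ is trapped.

Finally, if $Z$ is trapped, then $1-\mathbf 1_Z$ is a supersolution. Lemma 2.3 gives $v=0$ on $Z$. ∎

We define $u=-\log v$. The compact sets $\{u\ge t\}$ decrease to $\Omega_\infty$. In particular, they are empty for large $t$ if $\Omega_\infty=\emptyset$.

**Remark.** (1) Along a classical solution, $\theta$ satisfies a linear parabolic equation and so stays positive. Suppose this solution is embedded on $[0,t_1]$ and has arrival time $u_0$. Extend $e^{-u_0}$ to the unswept region by $0$, respectively by $e^{-t_1}$. The identity in (2.4) shows that these extensions are a subsolution and a supersolution. Hence $u=u_0$ on the swept region.

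(2) The approximations of [4] solve (3.1) on $\Omega\setminus\mathcal T$ with $b=\tau=0$, $\mu=1/\varepsilon$ and $\hat G(x,Y)=K(Y,Y)-\operatorname{tr}K$. They are nonnegative and tend to $+\infty$ at $\partial\mathcal T$. Extend the corresponding $v_\varepsilon$ by zero on $\mathcal T$. The proofs of (3.2) and Theorem 3.2 still apply, with Lemma 2.2(1) replacing (3.3) at minimum points $x_\varepsilon\in\mathcal T$. So their approximations also converge to $u$.

## 4. The estimates for the limit set

In Sections 4 and 5 we assume $2\le n\le6$ and $\Omega_\infty\ne\emptyset$, and we write $d=\operatorname{dist}(\cdot,\Omega_\infty)$.

**Lemma 4.1.** *There are $r_0,C_2>0$ such that, if $0<d(y)\le r_0$ and $d-\varphi$ has a local minimum at $y$ with $\varphi$ smooth, then at $y$*
$$|\nabla\varphi|=1,\qquad\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\le0,\qquad\mathcal F[\varphi]\le C_2d(y).$$

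*Proof.* Let $x\in\Omega_\infty$ be nearest to $y$, and normalize $\varphi(y)=d(y)=r$. The smooth function $\operatorname{dist}(x,\cdot)-\varphi$ has a local minimum at $y$, which gives the first two claims. By (2.2), the function
$$\tilde\varphi(\exp_x\xi)=\varphi(\exp_yP\xi)-Cr|\xi|^2$$
is at most $r=\tilde\varphi(x)$ on $\Omega_\infty$ near $x$. Hence $\mathcal F[\tilde\varphi](x)\le0$. Since $|\mathcal F[\varphi](y)-\mathcal F[\tilde\varphi](x)|\le Cr$, the last claim follows. ∎

**Lemma 4.2.** *For $0<\delta\le\theta_0$ there is a domain $E=E_\delta$ with $\Omega_\infty\subset E\subset\{\rho\ge\rho_0\}$ and $\theta=\delta$ on $\partial E$. Moreover,*
$$\int_{\partial E}\zeta\le\int_{\partial\Omega}\zeta+\int_{\Omega\setminus E}(|\nabla\zeta|+C_3\zeta)\qquad\text{for }0\le\zeta\in C^1(\overline\Omega),\tag{4.1}$$
$$\int_{\partial E}|A|^2\zeta^2\le\int_{\partial E}(|\nabla\zeta|+C_3|\zeta|)^2\qquad\text{for }\zeta\in C^1(\partial E),\tag{4.2}$$
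*where $A$ is the second fundamental form and $C_3$ depends only on $g$ and $\|G\|_{C^1}$.*

*Proof.* Choose $r>0$ with $4r\le r_0$, $4C_2r\le\delta/2$ and $\{d\le4r\}\subset\{\rho>\rho_0\}$. Choose a smooth $b\ge\delta$ with
$$b=\delta\ \text{ on }\{d\ge3r\},\qquad b\ge\delta+2/r+2\sup|G|\ \text{ on }\{d\le2r\}.$$
Let $f_\tau$ solve (3.1) with $\mu=0$.

*Step 1: $f_\tau\to\infty$ uniformly on $\{d\le3r\}$ as $\tau\to0$.* Let $q$ be smooth with $q=0$ on $(-\infty,r]$, $q>0$ on $(r,\infty)$, $q=1$ on $[2r,\infty)$ and $0\le q'\le2/r$. For $0<\kappa<1$ define $\psi$ by
$$-\psi'/\sqrt{1+(\psi')^2}=\kappa q,\qquad\psi(4r)=0.$$
Suppose $f_\tau-\psi(d)$ has a negative minimum $m$ over $\{d\le4r\}$, attained at $y$. Then $d(y)<4r$ and $f_\tau(y)\le\psi(0)$.

If $d(y)\le r$, then $\psi(d)=\psi(0)+O(\operatorname{dist}(y,\cdot)^3)$ near $y$. So $\nabla f_\tau=0$, $\nabla^2f_\tau\ge0$ and $\mathcal Q[f_\tau]\le0$ at $y$.

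If $d(y)>r$, write $f_\tau=\psi(\varphi)+m$ near $y$. Then $\varphi\le d$ with equality at $y$, and Lemma 4.1 applies. With $e=\nabla\varphi$, we find at $y$
$$\begin{aligned}\mathcal Q[f_\tau]&=\kappa q\operatorname{tr}_{e^\perp}\nabla^2\varphi-\frac{\psi'}{W^3}\nabla^2\varphi(e,e)+\kappa q'-\hat G(y,\kappa qe)\\&\le\frac\delta2+\kappa q'+\kappa qG(y,e)-\hat G(y,\kappa qe).\end{aligned}$$
This is at most $b-\delta/2$ if $d(y)\le2r$, and at most $\delta/2+C(1-\kappa)$ otherwise.

For $\kappa$ close to $1$, we therefore have $\mathcal Q[f_\tau]\le b-\delta/4$ at $y$ in all cases. This contradicts (3.1) once $\tau\psi(0)<\delta/4$. Hence for small $\tau$,
$$f_\tau\ge\psi(3r)=r\kappa/\sqrt{1-\kappa^2}\quad\text{on }\{d\le3r\}.$$
Letting $\kappa\to1$ proves the claim.

*Step 2: a cylindrical limit.* The unit field $(Y,1/W)$ has divergence bounded by $\Lambda=\sup|G|+\max b$. By the divergence theorem, the subgraphs $\{z<f_\tau\}$ are $\Lambda$-minimizers in $\Omega\times\mathbb R$. Along a sequence $\tau_j\to0$, they converge in $L^1_{\rm loc}$ to the subgraph of a function $f_0:\Omega\to[0,\infty]$.

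The downward translates of this subgraph converge to $E\times\mathbb R$, where $E=\{f_0=\infty\}$. Write $f_j=f_{\tau_j}$. A diagonal argument gives $c_j\to\infty$ with $\tau_jc_j\to0$ such that
$$\{z<f_j-c_j\}\to E\times\mathbb R.$$
By Lemma 2.4, the singular set of the limit has dimension at most $n-6\le0$. It is invariant under vertical translation, so it is empty. By Step 1 and (3.2), after a change on a null set $E$ is compact with $C^{1,\alpha}$ boundary, and $\{d<3r\}\subset E\subset\{\rho\ge\rho_0\}$.

The graph of $f_j-c_j$ satisfies
$$H=\hat G(x,Y)+b-\tau_j(z+c_j).\tag{4.3}$$
By Schauder estimates, these graphs converge smoothly on compact sets to $\partial E\times\mathbb R$. On $\partial E$ we have $b=\delta$ and $\nabla b=0$. In particular, $\partial E$ is smooth and $\theta=\delta$.

*Step 3: the inequalities.* The level sets $\{f_j=c_j\}$ converge smoothly to $\partial E$, and $|Y|\to1$ on them. On $\{f_j<c_j\}$ we have $\operatorname{div}Y\ge-\sup|G|-\tau_jc_j$. Integrating $\operatorname{div}(\zeta Y)$ over this set and passing to the limit gives (4.1).

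On the graph, $w=1/W=\langle\nu,\partial_z\rangle$ satisfies the Jacobi identity
$$\Delta w+(|A|^2+\operatorname{Ric}(\nu,\nu))w=\partial_z^\top H.$$
The horizontal part of $\partial_z^\top$ is $-wY$, the derivative of $\nu$ along $\partial_z^\top$ is $\nabla w$, and $\partial_z^\top z\ge0$. Thus, wherever $|\nabla b|\le1$, (4.3) gives
$$\Delta w+|A|^2w\le Cw+C|\nabla w|.$$
Multiplying by $\zeta^2/w$, integrating by parts and completing the square yields (4.2) on that part of the graph. It therefore holds on $\partial E\times\mathbb R$ for compactly supported test functions. Take these of the form $\zeta(x)\chi(z/R)$ and let $R\to\infty$. ∎

The constant $\Lambda$ is not uniform in $\delta$, but $C_3$ is. This is enough for a curvature estimate.

**Lemma 4.3.** *The area of $\partial E_\delta$ and all derivatives $\nabla^kA$, $k\ge0$, are bounded in terms of $g$, $\Omega$, $\theta_0$ and the $C^m$ norms of $G$, independently of $\delta$.*

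*Proof.* Taking $\zeta=1$ in (4.1) bounds the area. Since $H$ is bounded, the monotonicity formula gives $|\partial E_\delta\cap B_s(x)|\le Cs^n$.

If $\max|A|$ were unbounded along a sequence, we could rescale at maximum points. By Schauder estimates, a subsequence would converge to a complete, connected, two-sided minimal immersion in $\mathbb R^{n+1}$ with $|A|\le|A|(0)=1$. It has Euclidean area growth and bounded curvature, so it is proper. It is stable by (4.2). This contradicts Lemma 2.5. Higher derivatives are bounded by Schauder estimates. ∎

**Proposition 4.4.** *Around each $x_0\in\partial\Omega_\infty$ there is a normal coordinate cylinder $Q=\{|y|<r,\ |s|<r\}$ in which*
$$\Omega_\infty=\{s\le h^1(y)\}\qquad\text{or}\qquad\Omega_\infty=\{h^1(y)\le s\le h^2(y)\}.\tag{4.4}$$
*Here $h^1\le h^2$ are smooth and vanish with their gradients at $0$. Each graph satisfies $\theta=0$ for the normal pointing away from $\Omega_\infty$.*

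*Proof.* Let $\delta_j\to0$ and $E_j=E_{\delta_j}$. Every Hausdorff limit of the $E_j$ contains $\Omega_\infty$ and is trapped, by Lemma 2.2. Theorem 3.2 therefore gives $E_j\to\Omega_\infty$. In particular, $\operatorname{dist}(x_0,\partial E_j)\to0$.

By Lemma 4.3, $\partial E_j$ subconverges smoothly to a compact immersed hypersurface. Its finitely many sheets through $x_0$ are mutually tangent, because $\partial E_j$ is embedded. So in a small cylinder $Q$, $\partial E_j$ consists of graphs $h^1_j<\dots<h^m_j$, and these converge smoothly to functions $h^i=O(|y|^2)$. The layers they bound lie alternately inside and outside $E_j$.

Suppose the layer between $h^i_j$ and $h^{i+1}_j$ lies outside $E_j$ along a subsequence. Fix a cutoff $\zeta_0$ on the unit ball of $\mathbb R^n$. In (4.1), take $\zeta=\zeta_0(y/\sigma)$ on the closure of this layer and $\zeta=0$ on the rest of $\overline{\Omega\setminus E_j}$. This is possible because the two adjacent layers lie in $E_j$. As $j\to\infty$ we obtain
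$$\sigma^n\le C(\sigma^{-1}+1)\sigma^{n+2},$$
which is false for small $\sigma$.

Thus either $m=1$, or $m=2$ and the middle layer lies in $E_j$. Passing to the limit, and reversing $s$ if necessary, gives (4.4). ∎

Let $\Sigma\subset SN$ be the set of pairs $(x,\nu)$, where $\nu$ is the outer normal at $x$ of a graph in (4.4). Then $\Sigma$ is a closed smooth manifold. The projection $X_\infty:\Sigma\to N$ is an immersion onto $\partial\Omega_\infty$, and it is at most two-to-one.

Attaching $\Sigma$ to $\overline\Omega\setminus\Omega_\infty$ gives a smooth compact Riemannian manifold with boundary. By the collar theorem, for small $s_0$ the map $((x,\nu),s)\mapsto\exp_x(s\nu)$ gives a diffeomorphism
$$\Sigma\times(0,s_0)\cong\{0<d<s_0\},\qquad s=d.\tag{4.5}$$

## 5. The curvature estimates and proof of Theorem 1.2

Shrinking $s_0$, we pull back $g$ and $G$ to $\mathcal N=\Sigma\times[-s_0,s_0]$ by the same map. In $\mathcal N$ the hypersurface $\Sigma$ is embedded, even if $X_\infty$ has double points.

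Consider the smooth translating graphs
$$\Gamma^\varepsilon_t=\{(x,z):u_\varepsilon(x)=t+\varepsilon z,\ |z|<4\}.$$
By (3.1), their velocity along the upward normal is
$$-\frac1{\varepsilon W}=-H+\hat G(x,Y)-\varepsilon(t+\varepsilon z).\tag{5.1}$$
Call $(t_0,\varepsilon)$ *admissible* if $t_0\ge10$, $\varepsilon t_0\le1$ and $\|v_\varepsilon-v\|_{C^0}\le e^{-t_0-10}$. For fixed $t_0\geq 10$, every small $\varepsilon$ is admissible. Put
$$\eta=\eta(t_0)=2\max\{d(x):v(x)\le e^{-t_0+9}\}.$$
Then $\eta\to0$ as $t_0\to\infty$.

**Lemma 5.1.** *Let $(t_0,\varepsilon)$ be admissible, with $t_0$ large, and let $|t-t_0|\le4$. Then $\Gamma^\varepsilon_t$ lies in $\Sigma\times(0,\eta)\times(-4,4)$ and meets every segment $\{p\}\times(0,\eta)\times\{z\}$. For $0\le\zeta\in C^1(\mathcal N\times\mathbb R)$ supported in $\{|z|<4\}$,*
$$\int_{\Gamma^\varepsilon_t}\zeta\le\int_{\Sigma\times\mathbb R}\zeta+C\eta\|\zeta\|_{C^1}.\tag{5.2}$$

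*Proof.* Let $D=\{u_\varepsilon<t+\varepsilon z,\ |z|<4\}$. On $\overline D$ we have $v\ge e^{-t_0-8}-e^{-t_0-10}>0$. Where $d\ge\eta$, we have $v_\varepsilon>e^{-t_0+8}$. So $D$ stays away from $\Omega_\infty\times\mathbb R$ and contains $\{d\ge\eta,\ |z|<4\}$. Together with (4.5), this proves the first assertion.

Since the speed $1/(\varepsilon W)$ is positive, on $D$ we have
$$\operatorname{div}(Y,1/W)=\hat G+\frac1{\varepsilon W}-\varepsilon u_\varepsilon\ge-C.$$
Apply the divergence theorem to $\zeta\cdot(Y,1/W)$ on $D\cap\{d<\eta\}$, a set of volume at most $C\eta$. This gives
$$\int_{\Gamma^\varepsilon_t}\zeta\le\int_{\{d=\eta\}\times\mathbb R}\zeta+C\eta\|\zeta\|_{C^1},$$
and (5.2) follows. ∎

**Lemma 5.2.** *Given $k$ and $\gamma>0$, the following holds for all admissible $(t_0,\varepsilon)$ with $t_0$ large enough. For $|t-t_0|\le1$, the set $\Gamma_t^\varepsilon\cap\{|z|\le1\}$ is a graph $s=h_\varepsilon(p,z,t)$ over $\Sigma\times[-1,1]$, and $\|h_\varepsilon\|_{C^k}\le\gamma$.*

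*Proof.* It suffices to treat an arbitrary admissible sequence $(t_j,\varepsilon_j)$ with $t_j\to\infty$. Write $\Gamma^j_t=\Gamma^{\varepsilon_j}_{t_j+t}$ for $|t|\le4$. In local graph coordinates, (5.1) is a quasilinear parabolic equation with uniformly smooth coefficients. Hence a curvature bound implies interior bounds for all derivatives, and this remains true after magnification.

Embed $\mathcal N$ isometrically in $\mathbb R^\ell$. In $\mathbb R^\ell\times\mathbb R$ the flows have normal velocity $\vec H+\vec B$ with $|\vec B|\le C$. Let $0\le\chi(z)\le1$ be a cutoff supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. For $X'\in\Gamma^j_{t'}$ with $|z(X')|\le2$ and $|t'|\le2$, put
$$\Phi=\frac{e^{-|X-X'|^2/(4(t'-t))}}{(4\pi(t'-t))^{(n+1)/2}},\qquad I(t)=\int_{\Gamma^j_t}\chi\Phi.$$
With $\vec V=\vec H-(D\log\Phi)^\perp$, Huisken's computation [14] gives
$$I'=\int\Phi\Big(\frac d{dt}-\Delta\Big)\chi-\int\chi\Phi\big(|\vec V|^2+\langle\vec B,\vec V\rangle\big)\le C+CI.$$
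Here we used (5.2) and the fact that $\Phi$ is bounded on $\{|z|\ge3\}$.

For fixed small $\sigma$, (5.2) shows that $\limsup_jI(t'-\sigma^2)$ is at most the supremum of the Gaussian integrals of $\Sigma\times\mathbb R$ at scale $\sigma$ with centers on $\Sigma\times\mathbb R$. This supremum tends to $1$ as $\sigma\to0$. Integrating the differential inequality, we conclude that
$$\limsup_{\sigma\to0}\ \limsup_{j\to\infty}\ \sup_{X',t'}\ \sup_{t'-\sigma^2\le t<t'}I(t)\le1.\tag{5.3}$$

We now argue as in [24]. Suppose that the maximum of $\min\{2-|z|,\sqrt{2+t}\}\,|A|$ over $|z|\le2$, $|t|\le2$ is unbounded in $j$. Rescale parabolically by $|A|$ at the maximum points. The curvature is then at most $2$ on backward parabolic balls whose radii tend to infinity. A subsequence converges smoothly to a mean curvature flow in $\mathbb R^{n+2}$, defined for $t\le0$, with $|A|(0,0)=1$.

By (5.3), the Gaussian integrals of this flow centered at $(0,0)$ are at most $1$. They are nonincreasing in time, with limit at least $1$ as $t\uparrow0$. So they are constant and the flow is self-similar. Being smooth at $(0,0)$, it is flat, a contradiction.

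Thus $|A|\le C$ for $|z|\le3/2$ and $|t|\le3/2$. On $\Gamma^j_t$, the function $s$ tends to zero and has bounded Hessian there, so its gradient tends to zero on $\{|z|\le5/4\}$. The projection to $\Sigma\times(-5/4,5/4)$ is therefore a proper local diffeomorphism, hence a covering. It has at least one sheet over each component by Lemma 5.1, and at most one by (5.2). The graph functions tend to zero uniformly with all derivatives bounded, so they tend to zero in $C^k$. ∎

*Proof of Theorem 1.2.* The case $\Omega_\infty=\emptyset$ was treated in Section 3. Part (1), apart from stability, follows from Proposition 4.4.

Fix a large $t_0$ and let $\varepsilon\to0$ in Lemma 5.2, with $k\ge3$. A subsequence of $h_\varepsilon$ converges in $C^{k-1}$ to a function $h$. Since $\partial_zh_\varepsilon=\varepsilon\,\partial_th_\varepsilon$, the limit is independent of $z$. By (5.1) its graphs solve (1.2), so $h$ is smooth.

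Uniform convergence of $v_\varepsilon$ gives $v=e^{-t}$ on the graph of $h(\cdot,t)$, and in particular $h>0$. Conversely, let $u(x)=t$ with $|t-t_0|<1$. Then $(x,0)\in\Gamma^\varepsilon_{u_\varepsilon(x)}$ and $u_\varepsilon(x)\to t$, so $x$ lies on that graph. Thus $M_t$ is exactly the graph of $h(\cdot,t)$, and it is embedded by (4.5). Since $k$ and $\gamma$ are arbitrary, $h(\cdot,t)\to0$ in $C^\infty$.

If $\lambda_1<0$ on some component, then by (2.3) the graph of $a\phi_1$ is a stationary lower barrier for small $a>0$. This contradicts $h\to0$, so $X_\infty$ is stable. If $\lambda_1>0$, then $ae^{-\lambda_1(t-t_1)/2}\phi_1$ is an upper barrier for $t\ge t_1$, when $a$ is small and $t_1$ is large. Interpolation gives exponential decay in every $C^k$. ∎

## 6. The results about the outermost MOTS

*Proof of Theorem 1.3.* (1) The inclusion follows from Lemma 2.2(1) and Theorem 3.2. If there is no double point, then $\Omega_\infty$ is empty or a domain with $\theta=0$ on its boundary, so $\Omega_\infty=\mathcal T$. At a double point, $\Omega_\infty$ has Lebesgue density zero by (4.4). No domain contained in $\Omega_\infty$ can contain such a point, so it does not belong to $\mathcal T$.

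(2) Near a double point, compute $\theta$ on both graphs in (4.4) for the upward normal $\nu$. The upper graph has $\theta=0$, and the lower graph has
$$\theta=-G(x,-\nu)-G(x,\nu)\le0.$$
The strong maximum principle gives $h^1\equiv h^2$, and then $G(x,\nu)+G(x,-\nu)=0$ along this graph. So the double points form a closed hypersurface that is open and closed in $\Omega_\infty$. It is empty if the inequality is strict. The rest of $\Omega_\infty$ is empty or a domain with $\theta=0$ on its boundary, and it equals $\mathcal T$ as in (1).

(3) Let $Z(c)$ be the set $\Omega_\infty$ for $G+c$. It increases with $c$ by Theorem 3.2. The monotone function
$$c\mapsto\int_\Omega\min\{1,\operatorname{dist}(x,Z(c))\}\,dx$$
is continuous outside a countable set. Let $c$ be a point of continuity with $Z(c)\ne\emptyset$, and let $c_j\uparrow c$. The integrands are $1$-Lipschitz, so $Z(c_j)\to Z(c)$ in the Hausdorff sense.

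Apply Lemma 4.2 to $G+c_j$ with $\delta=c-c_j$. This gives domains $E_j$ with $H=G+c$ on $\partial E_j$, and hence
$$Z(c_j)\subset E_j\subset Z(c).$$
Suppose $x_0$ is a double point of $Z(c)$. Then $\operatorname{dist}(x_0,\partial E_j)\to0$. By Lemma 4.3, some sheets of $\partial E_j$ subconverge smoothly to a hypersurface through $x_0$ contained in $Z(c)$. In the coordinates (4.4), this hypersurface is tangent to $\{s=0\}$. So for some large $j$, $\partial E_j$ meets the axis $\{y=0\}$ in $Q$. The only point of $Z(c)$ on this axis is $x_0$. Thus $x_0\in E_j$, which was excluded in (1).

Suppose in addition that the monotone function $c\mapsto|Z(c)|$ has a finite derivative at $c$. This holds for almost every $c$. If $\lambda_1=0$ on a component of $\partial Z(c)$, push that component outward by $a\phi_1$. By (2.3), the enlarged domain is trapped for $G+c+Ca^2$. Hence
$$|Z(c+Ca^2)|\ge|Z(c)|+a/C$$
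for small $a>0$, a contradiction. ∎

*Proof of Corollary 1.4.* Consider the set of $K$ for which the limit is empty, or embedded and strictly stable. These tensors have the stated property by Theorems 1.2 and 1.3(1). Replacing $K$ by $K-\frac cng$ replaces $G$ by $G+c$, so the set is dense by Theorem 1.3(3).

To see that it is open, let $K_j\to K$ with $K$ in the set, and let $Z_j$ be the limit sets for $K_j$. By Lemma 2.2(3) and Theorem 3.2, $Z_j$ eventually lies in any given neighborhood of $\Omega_\infty$. This settles the empty case.

Otherwise the implicit function theorem gives strictly stable MOTS for $K_j$, which are graphs of functions $w_j\to0$ over $\partial\Omega_\infty$. They bound domains $D_j\subset Z_j$. Since $L\phi_1>0$, the graphs of $w_j+a\phi_1$ have positive expansion for $0<a\le a_0$, with $a_0$ independent of large $j$. The set $Z_j$ eventually lies strictly inside the leaf $a=a_0$. Using the leaf parameter $a$ as a test function in Definition 2.1 gives $Z_j\subset D_j$. Thus $Z_j=D_j$. ∎

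*Proof of Theorem 1.5.* We use a non-symmetric slice of the Schwarzschild spacetime, in the spirit of Wald–Iyer [22]. In Kruskal coordinates, with mass $1/2$, the metric is
$$\frac4re^{-r}(-dT^2+dR^2)+r^2g_{\mathbb S^2},\qquad R^2-T^2=(r-1)e^r.$$
The map $J(T,R,\omega)=(T,-R,-\omega)$ is a free isometric involution that preserves the time orientation. Let $0\le\chi\le1$ be an even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For small $a>0$, the hypersurface
$$\tilde N=\{T=a\chi(R)(1-\omega_3^2)\}$$
is spacelike and $J$-invariant. So $N=\tilde N/J$ is a complete, one-ended vacuum initial data set. It agrees with the time-symmetric Schwarzschild slice outside a compact set. For any $R_0>2$, the set $\Omega=\{|R|<R_0\}/J$ is bounded by a round sphere with $\theta=H>0$.

On $\tilde N$, a level set $\{R-T=c\}$ is a section of a null hypersurface generated by $\partial_T+\partial_R$. For the normal in the direction of increasing $R-T$, its expansion $\theta$ is a positive multiple of
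$$\frac2r(\partial_T+\partial_R)r=\frac{4c}{r^2e^r}.$$
The function $\varphi=|R|-T$ descends to $N$. Where it is positive, it is smooth and $\mathcal F[\varphi]>0$. So it has no positive maximum on $\Omega_\infty$, and
$$\Omega_\infty\subset Z:=\{|R|\le a(1-\omega_3^2)\}/J.$$

The boundary of $Z$ is the image of the sphere $\{R=T\}$, on which $\theta=0$. The two poles of this sphere are mapped to one point $o$, and there are no other identifications. Away from $o$, the condition of Definition 2.1 holds for $Z$ by the proof of Lemma 2.2(1). If a test function restricted to $Z$ has a local maximum at $o$, its gradient is a nonnegative multiple of the outer normal of one of the two sheets. Then (2.4) on that sheet gives the same condition. Hence $Z$ is trapped and $\Omega_\infty=Z$.

By Theorem 1.2, the flow converges smoothly to this immersed sphere. The set $\mathcal T$ is compact by [2], and it omits $o$ by the proof of Theorem 1.3(1). Since $Z$ is the closure of its interior, $Z\setminus\mathcal T$ has positive volume. ∎

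**Remark.** No energy condition is assumed in [4]. In that generality the example can be arranged to have a nonempty outermost MOTS. Change $K$ in a small ball in the interior of $Z$ so that a smaller sphere has $\theta<0$. Then $\mathcal T\neq\emptyset$, and the same proof gives $\Omega_\infty=Z\ne\mathcal T$.

## 7. Reference

[1] Andersson L., Mars M., Simon W., Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes. *Adv. Theor. Math. Phys.*, **12** (2008), 853–888.

[2] Andersson L., Metzger J., The area of horizons and the trapped region. *Comm. Math. Phys.*, **290** (2009), 941–972.

[3] Bellettini C., Extensions of Schoen–Simon–Yau and Schoen–Simon theorems via iteration à la De Giorgi. *Invent. Math.*, **240** (2025), 1–34.

[4] Bourni T., Moore K., Null mean curvature flow and outermost MOTS. *J. Differential Geom.*, **111** (2019), 191–239. arXiv:1503.04023.

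[5] Chen Y.-G., Giga Y., Goto S., Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations. *J. Differential Geom.*, **33** (1991), 749–786.

[6] Crandall M. G., Ishii H., Lions P.-L., User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.*, **27** (1992), 1–67.

[7] Ding S., Li G., A flow method for curvature equations. arXiv preprint (2023).

[8] Eichmair M., The Plateau problem for marginally outer trapped surfaces. *J. Differential Geom.*, **83** (2009), 551–583.

[9] Eichmair M., Existence, regularity, and properties of generalized apparent horizons. *Comm. Math. Phys.*, **294** (2010), 745–760.

[10] Evans L. C., Spruck J., Motion of level sets by mean curvature. I. *J. Differential Geom.*, **33** (1991), 635–681.

[11] Gerhardt C., *Curvature problems*. International Press, 2006.

[12] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*. Springer, 2001.

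[13] Haslhofer R., Hershkovits O., Singularities of mean convex level set flow in general ambient manifolds. *Adv. Math.*, **329** (2018), 1137–1155.

[14] Huisken G., Asymptotic behavior for singularities of the mean curvature flow. *J. Differential Geom.*, **31** (1990), 285–299.

[15] Lambert B., Scheuer J., Foliation of null cones by surfaces of constant spacetime mean curvature near MOTS. arXiv:2603.23083.

[16] Maggi F., *Sets of finite perimeter and geometric variational problems*. Cambridge University Press, 2012.

[17] Roesch H., Scheuer J., Mean curvature flow in null hypersurfaces and the detection of MOTS. *Comm. Math. Phys.*, **390** (2022), 1149–1173.

[18] Schoen R., Simon L., Regularity of stable minimal hypersurfaces. *Comm. Pure Appl. Math.*, **34** (1981), 741–797.

[19] Schoen R., Simon L., Yau S.-T., Curvature estimates for minimal hypersurfaces. *Acta Math.*, **134** (1975), 275–288.

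[20] Schoen R., Yau S.-T., Proof of the positive mass theorem. II. *Comm. Math. Phys.*, **79** (1981), 231–260.

[21] Tod K. P., Looking for marginally trapped surfaces. *Classical Quantum Gravity*, **8** (1991), L115–L118.

[22] Wald R. M., Iyer V., Trapped surfaces in the Schwarzschild geometry and cosmic censorship. *Phys. Rev. D*, **44** (1991), R3719–R3722.

[23] White B., The size of the singular set in mean curvature flow of mean-convex sets. *J. Amer. Math. Soc.*, **13** (2000), 665–695.

[24] White B., A local regularity theorem for mean curvature flow. *Ann. of Math.*, **161** (2005), 1487–1519.

[25] White B., Controlling area blow-up in minimal or bounded mean curvature varieties. *J. Differential Geom.*, **102** (2016), 501–535.
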